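\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}

\title{A short proof of mixing for the convex polygon\\ triangulation flip walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that the \emph{flip walk} on triangulations of a convex $(n+2)$-gon mixes in time $O(n^3\log^2 n)$, which implies Eppstein and Frishberg's $O(n^3\log^3 n)$ bound. We encode a triangulation with one marked triangle as a multiset of polygon vertices, observe that any one element of the multiset can be moved anywhere by $O(n)$ flips, and prove an entropy inequality for P\'olya's urn. No recursive decomposition, flow construction, or Catalan asymptotics is needed. The same encoding shows that the \emph{associahedron} has expansion $\Omega(1/\sqrt n)$, matching the known upper bound, and that the \emph{$k$-angulation} flip walk mixes in time polynomial in $n$ and $k$.
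\end{abstract}

\section{Introduction and background}

The \emph{mixing time} of a Markov chain measures how long the chain must run before its state can serve as a random sample. A long-standing test case for methods of bounding it is the \emph{flip walk} on the triangulations of a convex polygon, which repeatedly exchanges a random diagonal for the only other diagonal that fits in its place. Aldous~\cite{aldous} conjectured that its relaxation time has order $n^{3/2}$.

Molloy, Reed, and Steiger~\cite{mrs} placed the mixing time between $\Omega(n^{3/2})$ and $O(n^{25})$. McShine and Tetali~\cite{mct} reduced the upper bound to $O(n^5\log n)$ by comparison with a chain on Dyck paths. Eppstein and Frishberg~\cite{ef} reached $O(n^3\log^3 n)$ by building a multicommodity flow from two recursive decompositions of the state space and then applying an average conductance theorem. The best bound we know of is $\widetilde O(n^2)$, due to Alev, Frishberg, Sarantis, and Tetali~\cite{afst}, who combine the same two decompositions with transport flows and estimates on the heights of random trees.

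Our aim is a simple proof of Eppstein and Frishberg's theorem; we do not match the exponent of~\cite{afst}. We prove the following (Section~\ref{sec:walk} has the definitions):

\begin{theorem}\label{thm:main}
For $n\ge2$ and $0<\varepsilon<1$, the triangulation flip walk on the convex $(n+2)$-gon satisfies
\[
\tau(\varepsilon)\le\big\lceil 64(n+1)^3(1+\ln n)\ln(n/\varepsilon^2)\big\rceil .
\]
In particular, it mixes in time $O(n^3\log^2 n)$.
\end{theorem}

\subsection{Urn framework}

Mark one triangle of a triangulation, and direct every diagonal so that the marked triangle lies on its left. Przytycki and Sikora~\cite{ps}, in their enumeration of polygon dissections, showed that recording the tails of the diagonals gives a bijection onto \emph{all} multisets of $n-1$ polygon vertices. The non-crossing constraint has disappeared, and a uniform multiset is just the outcome of P\'olya's urn.

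Our key observation is that flips respect this encoding: if all but one element of the multiset are held fixed, the $n+2$ ways of completing it are connected to one another by flips (Lemma~\ref{lem:fiber}). It then suffices to control the entropy of a distribution on multisets by the effect of changing one element (Lemma~\ref{lem:urn}).

The remaining ideas have precedents. Comparison along paths, and the use of log-Sobolev inequalities to bound the mixing of finite chains, follow Diaconis and Saloff-Coste~\cite{dsc93,dsc96}; the discrete-time entropy decay in Section~\ref{sec:mixing} is of the kind proved by Miclo~\cite{miclo}. Lemma~\ref{lem:urn} reveals one draw at a time, as in the martingale method of Lee and Yau~\cite{ly}. It is an analogue of known inequalities for product measures~\cite{gss} and matroid bases~\cite{cgm}; Najmias and Tetali~\cite{nt} recently applied the matroid inequality to a different Catalan chain. Khare and Zhou~\cite{kz} analyzed the corresponding urn chains spectrally. None of these results is assumed here: apart from the inequalities of Jensen, Cauchy--Schwarz, and Pinsker, the proof is self-contained.

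\subsection{Paper organization}

The rest of this section fixes notation and states two further results. Section~\ref{sec:code} contains all of the geometry, and Section~\ref{sec:urn} treats the urn. Section~\ref{sec:mixing} combines the two and completes the proof of Theorem~\ref{thm:main}. Appendices~\ref{app:exp} and~\ref{app:k} prove the further results and are not needed for Theorem~\ref{thm:main}.

\subsection{Triangulations of convex point sets}

Throughout, $n\ge2$. A \emph{triangulation} of a convex $(n+2)$-gon divides it into $n$ triangles by $n-1$ non-crossing diagonals. Deleting a diagonal leaves a quadrilateral, and inserting the other diagonal of that quadrilateral completes a \emph{flip}. The \emph{associahedron} $K_n$ is the $(n-1)$-regular graph with the triangulations as vertices and the flips as edges.

More generally, a \emph{$k$-angulation} divides a convex $((k-2)n+2)$-gon into $n$ cells with $k$ sides each. Deleting a diagonal leaves a $(2k-2)$-gon, and a flip inserts one of the other $k-2$ diagonals joining opposite corners of it.

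\subsection{The flip walk, mixing time, and entropy}\label{sec:walk}

At each step the \emph{flip walk} stays put with probability $1/2$, and otherwise performs a uniformly random flip. Its transition matrix $P$ is symmetric, so the uniform distribution is stationary. Let $\tau(\varepsilon)$ be the least number of steps after which, from every starting state, the total variation distance to uniform is less than $\varepsilon$. The \emph{mixing time} is $\tau(1/4)$.

We write $\avg$ for the uniform average over a finite set. A \emph{density} is a function $g\ge0$ with $\avg g=1$, and its \emph{entropy} is $\Ent(g)=\avg(g\ln g)$, where $0\ln0=0$. Pinsker's inequality~\cite{ct} says that the distribution proportional to $g$ is within total variation distance $\sqrt{\Ent(g)/2}$ of uniform. For a real function $f$ on triangulations, put
\[
\D(f)=\avg_{\{t,t'\}\in E(K_n)}\big(f(t)-f(t')\big)^2 .
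\]

\subsection{Further results}

The \emph{expansion} of a graph is the minimum of $|\partial S|/|S|$ over nonempty sets $S$ of at most half of the vertices, where $\partial S$ is the set of edges leaving $S$. Eppstein and Frishberg~\cite{ef} showed that the expansion of $K_n$ lies between $\Omega(1/(\sqrt n\log n))$ and $O(1/\sqrt n)$. The encoding closes this gap:

\begin{theorem}\label{thm:exp}
The expansion of $K_n$ is at least $\dfrac{\sqrt{n-1}}{24(n+2)}$.
\end{theorem}

For $k$-angulations they obtained the quasipolynomial mixing bound $n^{O(k\log n)}$. Our proof carries over and gives a polynomial bound:

\begin{theorem}\label{thm:k}
For all $k\ge3$, the $k$-angulation flip walk on the convex $((k-2)n+2)$-gon mixes in time $O(k^3n^3\log^2(kn))$.
\end{theorem}

\section{Encoding the triangulation flip graph}\label{sec:code}

Label the vertices of a convex $m$-gon counterclockwise by $\Z_m$. Let $\M_j$ be the set of $j$-element multisets of $\Z_m$, and write $\zeta+v$ for the multiset $\zeta$ with one more copy of $v$.

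\subsection{Rooted dissections and their codes}

\begin{definition}
A \emph{rooted dissection} is a set of non-crossing diagonals together with a distinguished cell, the \emph{core}, such that every other cell is a triangle. Direct each diagonal so that the core lies on its left. Thus a diagonal $u\to w$, with \emph{tail} $u$, cuts the vertices $u+1,\dots,w-1$ off from the core. The \emph{code} of the dissection is the multiset of tails.
\end{definition}

For example, in the pentagon with diagonals $02$ and $03$, the cores $012$, $023$, and $034$ give the codes $\{2,3\}$, $\{0,3\}$, and $\{0,0\}$. The next lemma and its proof are adapted from~\cite{ps}.

\begin{lemma}\label{lem:code}
For $0\le j\le m-3$, every $\eta\in\M_j$ is the code of exactly one rooted dissection.
\end{lemma}

\begin{proof}
We induct on $j$, for all polygons at once; the case $j=0$ is trivial. If $0<j<m$, some vertex $v$ occurs in $\eta$ while $v+1$ does not. In any rooted dissection with code $\eta$, consider the diagonals with tail $v$, and let $v\to w$ be the one that cuts off the fewest vertices. The cell immediately to its right is a triangle $vzw$. If $vz$ were a diagonal, it would be directed $v\to z$, contradicting minimality; so $z=v+1$. If $zw$ were a diagonal, its tail would be $v+1$; so $w=v+2$.

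Hence every rooted dissection with code $\eta$ has the non-core cell $(v,v+1,v+2)$. Removing this cell is a bijection from these dissections to the rooted dissections of the polygon without the vertex $v+1$ whose code is $\eta$ less one copy of $v$. By induction there is exactly one of the latter.
\end{proof}

Now let $m=n+2$. Rooted dissections with $n-1$ diagonals are \emph{rooted triangulations}, and we identify them with their codes in $\M_{n-1}$. Each triangulation has $n$ rootings. A rooted dissection with $n-2$ diagonals has a quadrilateral core, so it amounts to an edge of $K_n$. Therefore
\begin{equation}\label{eq:count}
|\M_{n-2}|=|E(K_n)| .
\end{equation}

\subsection{Lifts and fibers}

\begin{definition}\label{def:lift}
Let $t,t'$ differ by a flip in a quadrilateral $Q$. Join a rooting of $t$ to a rooting of $t'$ if they have the same core, or if both cores lie in $Q$. These $(n-2)+4=n+2$ edges are the \emph{lifts} of the flip. The lifts of all flips form a graph $\widehat K_n$ on $\M_{n-1}$. The \emph{fiber} of $\zeta\in\M_{n-2}$ is the set $\{\zeta+v: v\in\Z_m\}$.
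\end{definition}

\begin{lemma}\label{lem:fiber}
Every fiber induces a connected subgraph of $\widehat K_n$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\M_{n-2}$. Call a diagonal of a rooted triangulation \emph{spare} if the tails of the other diagonals form $\zeta$. The fiber consists of the rooted triangulations that have a spare diagonal. Along a lift, the unflipped diagonals keep their directions. So flipping a spare diagonal keeps us in the fiber, and the new diagonal is spare.

Let $D$ be the unique rooted dissection with code $\zeta$. Its core can be split in two ways, and either half can be made the new core. The four results form a cycle in the fiber. Starting from any rooted triangulation with a spare diagonal $e$, we reach this cycle by induction on the number of diagonals separating $e$ from the core.

If $e$ is a side of the core, deleting $e$ leaves a rooted dissection with code $\zeta$. This must be $D$, so we are already on the cycle. Otherwise the quadrilateral around $e$ has a side $e'=(u\to w)$ separating it from the core. Flip $e$, if necessary, so that it has $u$ as an endpoint. Its tail is then $u$, which is also the tail of $e'$. Hence $e'$ is now spare as well, and it is closer to the core.
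\end{proof}

For a function $f$ on $\M_d$ and for $\zeta\in\M_{d-1}$, define the \emph{oscillation}
\[
\osc_\zeta f=\max_{u,v\in\Z_m}|f(\zeta+u)-f(\zeta+v)| .
\]
We regard a function on triangulations as a function on $\M_{n-1}$ that ignores the core.

\begin{corollary}\label{cor:osc}
Every real function $f$ on triangulations satisfies
\[
\avg_{\zeta\in\M_{n-2}}(\osc_\zeta f)^2\le(n+1)(n+2)\,\D(f).
\]
\end{corollary}

\begin{proof}
A fiber has $n+2$ elements, so by Lemma~\ref{lem:fiber} any two are joined by a path of at most $n+1$ edges inside it. By Cauchy--Schwarz, $(\osc_\zeta f)^2$ is at most $n+1$ times the sum of the squared differences of $f$ across the edges inside the fiber. An edge lies inside at most one fiber, because $\zeta$ must be the multiset intersection of its endpoints. Each flip has $n+2$ lifts. Summing over $\zeta$ and using~\eqref{eq:count} gives the claim.
\end{proof}

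\section{Bounding entropy via P\'olya's urn}\label{sec:urn}

In this section $1\le d\le m$ are arbitrary. \emph{P\'olya's urn} draws $X_1,\dots,X_d\in\Z_m$ in turn: given $X_{<i}=(X_1,\dots,X_{i-1})$, the draw $X_i$ equals $v$ with probability
\[
q_i(v)=\frac{1+|\{j<i:X_j=v\}|}{m+i-1}.
\]
A sequence of $j$ draws with multiplicities $(a_v)$ has probability $\prod_v a_v!\big/\big(m(m+1)\cdots(m+j-1)\big)$, and there are $j!/\prod_v a_v!$ such sequences. So the first $j$ draws form a uniform element of $\M_j$, listed in uniformly random order.

Given a density $g$ on $\M_d$, multiply the probability of each sequence by the value of $g$ at its multiset. Write $\PP_g$ and $\E_g$ for the resulting law and expectation. This law is still \emph{exchangeable}, that is, invariant under permuting the draws. Let
\[
p_i(v)=\PP_g(X_i=v\mid X_{<i}),
\]
and let $Z\in\M_{d-1}$ be the multiset of the first $d-1$ draws. (We condition only on events of positive probability.) The following two facts compare the $i$th draw with the last one.

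\begin{lemma}\label{lem:last}
For $1\le i\le d$ and $v\in\Z_m$, with $c_i=\frac{m+i-1}{m+d-1}\in[\frac12,1]$,
\begin{align}
\E_g\big[p_d(v)-q_d(v)\mid X_{<i}\big]&=c_i\big(p_i(v)-q_i(v)\big),\label{eq:a}\\
\E_g\big[q_d(v)/q_i(v)\mid Z\big]&\le d/i.\label{eq:b}
\end{align}
\end{lemma}

\begin{proof}
Given $X_{<i}$, each of $X_i,\dots,X_d$ has law $p_i$, by exchangeability. Hence
\[
\E_g[p_d(v)\mid X_{<i}]=p_i(v),\qquad
\E_g[q_d(v)\mid X_{<i}]=\frac{(m+i-1)q_i(v)+(d-i)p_i(v)}{m+d-1}.
\]
Subtracting gives~\eqref{eq:a}.

Suppose $v$ occurs $a$ times in $Z$ and $Y$ times in $X_{<i}$, so that $q_d(v)/q_i(v)\le(a+1)/(Y+1)$. Given $Z$, the first $d-1$ draws are in uniformly random order, so $Y$ is hypergeometric. Since $\frac{a+1}{y+1}\binom ay=\binom{a+1}{y+1}$,
\[
\E_g\Big[\frac{a+1}{Y+1}\Bigm| Z\Big]
=\frac{\sum_{y=0}^{a}\binom{a+1}{y+1}\binom{d-1-a}{i-1-y}}{\binom{d-1}{i-1}}
\le\frac{\binom di}{\binom{d-1}{i-1}}=\frac di. \qedhere
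\]
\end{proof}

\begin{lemma}\label{lem:urn}
Every density $g$ on $\M_d$ satisfies
\[
\Ent(g)\le 8d(1+\ln d)\avg_{\zeta\in\M_{d-1}}\big(\osc_\zeta\sqrt g\big)^2 .
\]
\end{lemma}

\begin{proof}
We start with the last draw. Put $g_v=g(Z+v)$ and $\bar g=\bar g(Z)=\sum_v q_d(v)g_v$. Then $p_d(v)=q_d(v)g_v/\bar g$, so $p_d$ and $q_d$ depend only on $Z$. Using $(g_u-g_v)^2\le2(g_u+g_v)(\osc_Z\sqrt g)^2$, we get
\[
\chi:=\sum_v\frac{(p_d(v)-q_d(v))^2}{q_d(v)}
=\frac1{2\bar g^2}\sum_{u,v}q_d(u)q_d(v)(g_u-g_v)^2
\le\frac{2(\osc_Z\sqrt g)^2}{\bar g}.
\]
As $\PP_g(Z=\zeta)=\bar g(\zeta)/|\M_{d-1}|$, it follows that $\E_g\chi\le2\avg_\zeta(\osc_\zeta\sqrt g)^2$.

Now consider the $i$th draw. We use $\ln x\le x-1$, then~\eqref{eq:a} with Jensen's inequality given $X_{<i}$, and then~\eqref{eq:b} given $Z$:
\[
\E_g\ln\frac{p_i(X_i)}{q_i(X_i)}
\le\E_g\sum_v\frac{(p_i(v)-q_i(v))^2}{q_i(v)}
\le4\,\E_g\sum_v\frac{(p_d(v)-q_d(v))^2}{q_i(v)}
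\le\frac{4d}{i}\,\E_g\chi .
\]
The product $\prod_i p_i(X_i)/q_i(X_i)$ is the value of $g$ at the multiset drawn, so the left sides sum to $\E_g\ln g=\Ent(g)$. Finally, $\sum_{i\le d}1/i\le1+\ln d$.
\end{proof}

\section{From entropy to mixing: time $O(n^3\log^2n)$ for triangulations}\label{sec:mixing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be a density on triangulations. Since every triangulation has $n$ rootings, $g$ is also a density on $\M_{n-1}$, with the same entropy. Lemma~\ref{lem:urn} with $d=n-1$ and $m=n+2$, Corollary~\ref{cor:osc}, and the bound $(n-1)(n+2)\le(n+1)^2$ give the log-Sobolev inequality
\begin{equation}\label{eq:lsi}
\Ent(g)\le8(n+1)^3(1+\ln n)\,\D(\sqrt g).
\end{equation}

One step of the walk turns $g$ into $Pg$, where $Pg(t)$ is the average of $(g(t)+g(t'))/2$ over the neighbors $t'$ of $t$. Let $\phi(x)=x\ln x$. For $0\le a<b$ we have $\phi''\ge1/b$ on $(a,b)$, so
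\[
\frac{\phi(a)+\phi(b)}2-\phi\Big(\frac{a+b}2\Big)\ge\frac{(b-a)^2}{8b}\ge\frac{(\sqrt b-\sqrt a)^2}8 .
\]
Jensen's inequality, the regularity of $K_n$, and~\eqref{eq:lsi} now give
\[
\Ent(Pg)\le\avg_{\{t,t'\}\in E(K_n)}\phi\Big(\frac{g(t)+g(t')}2\Big)
\le\Ent(g)-\frac{\D(\sqrt g)}8\le\Big(1-\frac1R\Big)\Ent(g),
\]
where $R=64(n+1)^3(1+\ln n)$.

There are at most $|\M_{n-1}|=\binom{2n}{n-1}\le4^n$ triangulations, so the initial entropy is less than $2n$. By Pinsker's inequality, the total variation distance after $s$ steps is less than $\sqrt{ne^{-s/R}}$. This is at most $\varepsilon$ once $s\ge R\ln(n/\varepsilon^2)$.
\end{proof}

\appendix
\section*{Appendix}

\section{Tight expansion for triangulations: lower bound}\label{app:exp}

By Lemma~\ref{lem:fiber}, a fiber that meets both sides of a cut contains a lift of a cut edge. It remains to show that there are many such fibers. The next lemma is an urn analogue of the classical vertex isoperimetric bound for the hypercube (see, for example,~\cite{tal}).

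\begin{lemma}\label{lem:iso}
Let $1\le d\le m$ and $A\subseteq\M_d$. Let $B$ be the set of $\zeta\in\M_{d-1}$ with $\osc_\zeta\mathbf 1_A=1$. Then the fractions $\alpha=|A|/|\M_d|$ and $\beta=|B|/|\M_{d-1}|$ satisfy $\alpha(1-\alpha)\le6\sqrt d\,\beta$.
\end{lemma}

\begin{proof}
We use the urn itself, with $g=1$. Let $F$ indicate that the multiset drawn lies in $A$, and put
\[
w_i(v)=\E[F\mid X_{<i},X_i=v]-\E[F\mid X_{<i}],\qquad \sigma_i^2=\sum_v q_i(v)w_i(v)^2 .
\]
Then $\sum_v q_i(v)w_i(v)=0$, and orthogonality of martingale increments gives $\alpha(1-\alpha)=\sum_i\E\sigma_i^2$. For $i\le j\le d$, exchangeability and the definition of $q_j$ give, respectively,
\begin{equation}\label{eq:w}
\E[Fw_i(X_j)\mid X_{<i}]=\sigma_i^2,\qquad
\E[w_i(X_j)\mid X_{<j}]=\frac1{m+j-1}\sum_{l=i}^{j-1}w_i(X_l).
\end{equation}

We first bound $\sigma_i$ pointwise. Let $r=d+1-i$ and $W=\sum_{j=i}^d w_i(X_j)$. Given $X_{<i}$, each of these $r$ terms has mean $0$ and variance $\sigma_i^2$. Distinct terms have covariance $\sigma_i^2/(m+i)$, by exchangeability and the second identity of~\eqref{eq:w} with $j=i+1$. As $r\le m$, we get $\E[W^2\mid X_{<i}]\le2r\sigma_i^2$. By Cauchy--Schwarz,
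\[
r\sigma_i^2=\E\big[(F-\tfrac12)W\mid X_{<i}\big]\le\tfrac12\sqrt{2r}\,\sigma_i,
\qquad\text{so}\qquad \sigma_i\le1/\sqrt{2r}.
\]

Next, let $\Gamma_i$ be the covariance of $F$ and $w_i(X_d)$ given $X_{<d}$. By~\eqref{eq:w},
\[
\E\Gamma_i=\Big(1-\frac{d-i}{m+d-1}\Big)\E\sigma_i^2\ge\tfrac12\E\sigma_i^2 .
\]
On the other hand, $\Gamma_i=0$ unless $Z\in B$, and always
\[
\Gamma_i\le\sum_v q_d(v)|w_i(v)|\le\frac1{\sqrt{2r}}\Big(\sum_v\frac{q_d(v)^2}{q_i(v)}\Big)^{1/2},
\]
by Cauchy--Schwarz and the bound on $\sigma_i$. Given $Z$, the last factor has expectation at most $\sqrt{d/i}$, by~\eqref{eq:b} and Jensen's inequality. Hence $\E\sigma_i^2\le\beta\sqrt{2d/(ir)}$. Finally, $(ir)^{-1/2}\le(i^{-1/2}+r^{-1/2})/\sqrt{d+1}$, and these terms sum over $i$ to at most $4$. Thus $\alpha(1-\alpha)\le4\sqrt{2d}\,\beta\le6\sqrt d\,\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $N=|V(K_n)|$, and let $S\subseteq V(K_n)$ have $0<|S|\le N/2$. Apply Lemma~\ref{lem:iso} to the set $A\subseteq\M_{n-1}$ of rootings of members of $S$, so that $\alpha=|S|/N$. The fiber of each $\zeta\in B$ contains a lift of an edge of $\partial S$, and no lift lies in two fibers. Hence $|B|\le(n+2)|\partial S|$. By~\eqref{eq:count}, $|\M_{n-2}|=(n-1)N/2$, so
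\[
\frac{|S|}{2N}\le\alpha(1-\alpha)\le6\sqrt{n-1}\cdot\frac{2(n+2)|\partial S|}{(n-1)N}.
\]
Rearranging proves the theorem.
\end{proof}

\section{$k$-angulations of convex point sets: polynomial mixing}\label{app:k}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Define rooted dissections as before, but with $k$-gons as the non-core cells. We go through the changes to Section~\ref{sec:code}.

\emph{Codes.} Lemma~\ref{lem:code} holds whenever $m-(k-2)j\ge3$. Indeed, for $j\ge1$ the vertices of $\eta$ cut the boundary into at most $j$ arcs of total length $m>(k-2)j$. So some $v$ in $\eta$ is followed by $k-2$ vertices not in $\eta$. Consider the cell to the right of the minimal diagonal with tail $v$. Its corner after $v$ is $v+1$, by minimality. Its later corners are $v+2,\dots,v+k-1$, because none of $v+1,\dots,v+k-2$ is a tail. Remove this cell and induct as before.

Now take $m=(k-2)n+2$. Then $\M_{n-1}$ encodes the rooted $k$-angulations, and each $k$-angulation has $n$ rootings. An element of $\M_{n-2}$ encodes a dissection whose core is a $(2k-2)$-gon, which splits into two $k$-gons in $k-1$ ways. So the flip graph has $\binom{k-1}2|\M_{n-2}|$ edges.

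\emph{Fibers.} Define lifts as in Definition~\ref{def:lift}, with $Q$ a $(2k-2)$-gon; each flip still has $n+2$ lifts. In Lemma~\ref{lem:fiber}, the four-cycle is replaced by the $2(k-1)$ ways of splitting the core of $D$ and choosing a half. These form a connected graph, since any two that use different splittings are adjacent. In the inductive step, at most one flip turns $e$ into the diagonal joining $u$ to the opposite corner of the $(2k-2)$-gon around $e$. That diagonal has tail $u$, so $e'$ again becomes spare. Thus every fiber is connected. A fiber has $m$ elements, so Corollary~\ref{cor:osc} becomes
\[
\avg_{\zeta\in\M_{n-2}}(\osc_\zeta f)^2\le(m-1)(n+2)\binom{k-1}2\D(f),
\]
where $\D$ now averages over flips of $k$-angulations.

\emph{Mixing.} Lemma~\ref{lem:urn} applies with $d=n-1\le m$, and the flip graph is regular. The argument of Section~\ref{sec:mixing} therefore shows that each step contracts entropy by a factor $1-1/R$ with $R=O(k^3n^3\log n)$. The initial entropy is at most $\ln|\M_{n-1}|=\ln\binom{(k-1)n}{n-1}\le kn$. By Pinsker's inequality, $O(R\log(kn))$ steps suffice.
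\end{proof}

\end{document}
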